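\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Obs}{\mathrm{Obs}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\title{Schr\"odinger observability on twisted products\\ over hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Schr\"odinger equation is observable, in any time and from any nonempty open set, on every twisted product of a closed hyperbolic surface with a flat torus, a round sphere or a compact normal homogeneous space, provided that the holonomy has a dense orbit. For spheres of dimension at least two, this condition is also necessary. The result applies to every closed manifold locally isometric to $\HH^2\times\R$ that is not finitely covered by a Riemannian product.
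\end{abstract}

\section{Introduction and main results}
\subsection{Setting}\label{sec_setting}
Let $M$ be a closed Riemannian manifold, with Laplace--Beltrami operator $\triangle\leq0$. The Schr\"odinger equation is \emph{observable} from an open set $\omega\subset M$ in time $T>0$ if there is $C>0$ such that
\begin{equation}\label{obs}
\Vert u_0\Vert_{L^2(M)}^2\leq C\int_0^T\Vert e^{it\triangle}u_0\Vert_{L^2(\omega)}^2\,dt\qquad\forall u_0\in L^2(M).
\end{equation}
By duality, this is equivalent to exact controllability in $L^2(M)$ with controls supported in $(0,T)\times\omega$.

We say that $M$ is \emph{universally observable} if \eqref{obs} holds for every nonempty open set $\omega$ and every $T>0$. On such a manifold, the mass in $\omega$ of a normalized eigenfunction $\phi$ is bounded below independently of the eigenvalue. Hence every \emph{quantum limit}, meaning every high-frequency weak limit of the measures $\vert\phi\vert^2\,d\mathrm{vol}$, has full support in $M$.

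It is not known which manifolds are universally observable. To our knowledge, all examples obtained so far are flat or have an Anosov geodesic flow (see Section \ref{sec_lit}). We study this question for manifolds that are hyperbolic in some directions and flat or positively curved in the others.

\medskip

Let $\HH=\HH^2$ be the hyperbolic plane and let $\Sigma=\Gamma\backslash\HH$ be a closed oriented hyperbolic surface. Let $F$ be a closed connected Riemannian manifold and let $\rho:\Gamma\to\mathrm{Isom}(F)$ be a homomorphism, called the \emph{holonomy}. The associated \emph{twisted product} is the closed Riemannian manifold
$$
M=\Gamma\backslash(\HH\times F),\qquad\gamma\cdot(z,y)=(\gamma z,\rho(\gamma)y).
$$
It is a bundle over $\Sigma$ with fiber $F$. The images in $M$ of the sets $\HH\times\{y\}$ are called the \emph{leaves}. Functions on $M$ and subsets of $M$ are identified with their lifts to $\HH\times F$. We have
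$$
-\triangle=P+Q,\qquad P=-\triangle_{\HH},\qquad Q=-\triangle_F .
$$
Since $P$ and $Q$ commute and their sum is elliptic, $L^2(M)$ has an orthonormal basis of smooth joint eigenfunctions. We use it to define functions of $P$ and $Q$.

A function $q$ on $F$ is viewed as a multiplication operator on $L^2(F)$, and we write
$$
q[t]=e^{itQ}\,q\,e^{-itQ}.
$$

\subsection{Main results}
Three conditions enter the statements. They are discussed in Section \ref{sec_assumptions}.
\begin{enumerate}[label=$\bf (AC)$,leftmargin=1.33cm]
\item\label{AC} (Almost commutation) For all $q,q'\in C^\infty(F)$, the commutator of $q[t]$ and $q'$ has operator norm $o\big(1/\log(1/\vert t\vert)\big)$ as $t\to0$.
\end{enumerate}
\begin{enumerate}[label=$\bf (L)$,leftmargin=1.33cm]
\item\label{L} (Leaf condition) The open set $\omega\subset M$ meets every leaf.
\end{enumerate}
\begin{enumerate}[label=$\bf (D)$,leftmargin=1.33cm]
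\item\label{D} (Density) The group $\rho(\Gamma)$ has a dense orbit in $F$.
\end{enumerate}

The first theorem is uniform under dilations of the fiber. Multiplying the metric of $F$ by $1/\kappa$ changes $P+Q$ into $P+\kappa Q$.

\begin{theorem}\label{thm1}
Let $M$ be a twisted product whose fiber satisfies \ref{AC}.
\begin{enumerate}[label=(\roman*)]
\item\label{itemi} Under \ref{L}, there is $C>0$ such that, for all $T\in(0,\frac12]$, $\kappa\in[0,1]$ and $u_0\in L^2(M)$,
$$
\Vert u_0\Vert_{L^2(M)}^2\leq\exp\Big(\frac CT\log\frac1T\Big)\int_0^T\Vert e^{-it(P+\kappa Q)}u_0\Vert_{L^2(\omega)}^2\,dt .
$$
\item\label{itemii} Let $\eta\in C^0(M)$ and $T>0$. The inequality
$$
\Vert u_0\Vert_{L^2(M)}^2\leq C\int_0^T\Vert\eta\,e^{-it(P+\kappa Q)}u_0\Vert_{L^2(M)}^2\,dt
$$
holds with $C$ independent of $u_0$ and of $\kappa\in(0,1]$ if and only if $\{\eta\neq0\}$ satisfies \ref{L}.
\end{enumerate}
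\end{theorem}

Recall that $F$ is \emph{normal homogeneous} if it is the quotient of a compact connected Lie group by a closed subgroup, with the metric induced by a bi-invariant metric. Flat tori, round spheres and all symmetric spaces of compact type are of this kind.

\begin{theorem}\label{thm2}
\begin{enumerate}[label=(\roman*),start=3]
\item\label{itemiii} Under \ref{D}, every twisted product with a normal homogeneous fiber is universally observable.
\item\label{itemiv} A twisted product whose fiber is a round sphere of dimension at least $2$ is universally observable if and only if \ref{D} holds.
\item\label{itemv} Let $M$ be a closed connected manifold locally isometric to $\HH^2\times\R$. If $M$ is not finitely covered by the Riemannian product of a surface and a circle, then $M$ is universally observable.
\end{enumerate}
\end{theorem}

None of these manifolds is flat, and none has an Anosov geodesic flow when $\dim F\geq1$. Those of Item \ref{itemiv} are foliated by totally geodesic round spheres. They seem to be the first universally observable manifolds having conjugate points.

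\begin{remark}\label{rem_product}
The case excluded from Item \ref{itemv} is not settled here. On $\Sigma\times\Sph^1$, Theorem \ref{thm1} applies to the open sets whose projection to $\Sph^1$ is onto. We do not know whether \eqref{obs} holds for all the other nonempty open sets.
\end{remark}

Section \ref{sec_prelim} contains the main tool, a fractal uncertainty principle in which the holes are replaced by almost commuting operators. Theorem \ref{thm1} is derived from it in Section \ref{sec_proof1}, and Theorem \ref{thm2} follows in Section \ref{sec_proof2}.

\subsection{Comments on the assumptions}\label{sec_assumptions}
Condition \ref{AC} involves no frequency cutoff, so it concerns arbitrarily long geodesics of $F$. It holds with room to spare in the homogeneous case.

\begin{proposition}\label{prop_AC}
If $F$ is normal homogeneous then, for all $q,q'\in C^\infty(F)$, the commutator of $q[t]$ and $q'$ has norm $O(\vert t\vert)$. In particular, \ref{AC} holds.
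\end{proposition}

The proof is given in Appendix \ref{app_AC}.

Condition \ref{L} does not require $\omega$ to meet every geodesic. Since $\rho(\Gamma)$ acts by isometries, \ref{D} implies that all its orbits are dense. Then every leaf is dense in $M$, and \ref{L} holds for every nonempty open set.

Suppose that $F$ is a circle, acted on by rotations. The possible holonomies form a torus of dimension twice the genus of $\Sigma$, and \ref{D} fails only at its torsion points, which are countable. More generally, $\Gamma$ maps onto the free group on two generators, and every compact connected Lie group has a dense subgroup generated by two elements. Hence, for every $\Sigma$ and every normal homogeneous $F$, some holonomy satisfies \ref{D}.

\subsection{Comments on observability from open sets}\label{sec_lit}
By \cite{Lebeau}, the inequality \eqref{obs} holds in any time if $\omega$ meets every geodesic. Results for arbitrary open sets are known in few geometries.

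Flat tori are universally observable (see \cite{Jaffard,Komornik}, and \cite{AM} for an approach by semiclassical measures). The same is true of closed hyperbolic surfaces, by \cite{DJ,Jin}, and of all Anosov surfaces, by \cite{DJN}. The last three papers rely on the fractal uncertainty principle of \cite{BD}. In higher dimension, \cite{ADM} and \cite{KM} treat complex and real hyperbolic manifolds. They show that the support of a semiclassical measure contains the cosphere bundle of a compact immersed totally geodesic submanifold.

On a Riemannian product, observability from $\omega_1\subset M_1$ implies observability from $\omega_1\times M_2$, by separation of variables (see \cite{BZ}). General open subsets of a product are considered in \cite{HPT}, for eigenfunctions. There, a Fubini argument on slices shows that full support of quantum limits passes to the product when each eigenvalue of the product comes from a single pair of eigenvalues of the factors. This holds for all but countably many dilations of one factor. That argument gives no estimate for the Schr\"odinger flow.

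The work closest to ours is \cite{FGW}, where the estimate of \cite{DJ} is shown to hold uniformly on flat Hilbert bundles over $\Sigma$. The observables there are scalar symbols on $T^*\Sigma$. For the bundle with fiber $L^2(F)$, they correspond to sets $\omega$ that are unions of fibers.

For a general $\omega$, the observed part of a leaf depends on the position in the fiber, and this position evolves at a speed that may be arbitrarily large compared with the speed along the leaf. We deal with this by measuring the position in the fiber, approximately, at logarithmically many times. For each list of outcomes we apply the scalar uncertainty principle, and we then sum over the outcomes. Condition \ref{AC} guarantees that the measurements hardly disturb one another.

Several other ingredients are taken from earlier work. The uncertainty principle on the circle at infinity was introduced in \cite{DZ}. The use of horocycles to produce holes, and the counting of trajectories that seldom visit a hole, come from \cite{DJ}, which builds on \cite{Anantharaman}. Low frequencies along the leaves are treated with the interpolation inequality of \cite{LR}.

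\section{Preliminary results on uncertainty estimates}\label{sec_prelim}
\subsection{Scalar weights}
We identify $b=e^{i\theta}\in\Sph^1$ with $\theta\in[0,2\pi)$, and $db$ denotes arc length. Fix $\psi_0\in C_c^\infty((0,2\pi))$ equal to $1$ on $[\frac\pi2,\frac{3\pi}2]$. For $s\geq2$, set
$$
\B_sf(b')=s^{1/2}\int_{\Sph^1}\psi_0(\arg(b/b'))\,\vert b-b'\vert^{-1-2is}f(b)\,db .
$$
The phase $-2\log\vert2\sin\frac{\theta-\theta'}2\vert$ has a nonzero mixed derivative off the diagonal. So the results recalled in Appendix \ref{app_fup} apply with $h=1/s$. In particular, $\B_s$ is bounded on $L^2(\Sph^1)$ uniformly in $s$. We let it act on $L^2(\Sph^1;L^2(F))$, which does not change operator norms.

Let $L\geq2$ be an integer. The \emph{arcs of generation $j$} are the $L^j$ intervals $2\pi L^{-j}[k,k+1)$ contained in $[0,2\pi)$. Each is the union of $L$ arcs of generation $j+1$, its \emph{children}. A \emph{marking of depth $n$} is a family $(S_j)_{0\leq j<n}$, where $S_j$ is obtained by choosing one child of each arc of generation $j$ and taking the union.

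\begin{lemma}\label{lem_scalar}
There exist $\alpha\in(0,\frac12)$ and $C>0$, depending only on $L$, with the following property. If $s\geq2$, $s^{1-\alpha}\leq L^n\leq s$, and $(S_j^+)$, $(S_j^-)$ are markings of depth $n$, then
$$
\Vert\B_sf\Vert^2\leq\frac Cn\sum_{j=0}^{n-1}\Big(\Vert\one_{S_j^+}f\Vert^2+\Vert\one_{S_j^-}\B_sf\Vert^2\Big)+Cs^{-2\alpha}\Vert f\Vert^2
$$
for every $f\in L^2(\Sph^1;L^2(F))$.
\end{lemma}

\begin{proof}
Let $X^\pm$ be the set of points belonging to at most $\alpha n$ of the sets $S_j^\pm$. Let $m$ be the least integer such that $4\pi L^{1-m}\leq1/s$. Then $m>n$ and $L^{m-n}\leq4\pi L^2s^\alpha$.

We cut $X^\pm$ into pieces, by prescribing the set $\{j\mid\theta\in S_j^\pm\}$ and the digits of rank $n+1,\ldots,m$ of $\theta/2\pi$ in base $L$. Setting $\mathsf h(\alpha)=-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)$, the number of pieces is at most
$$
e^{\mathsf h(\alpha)n}L^{m-n}\leq4\pi L^2s^{2\mathsf h(\alpha)+\alpha}.
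$$
Each piece misses at least one child of every arc of generation less than $m$.

Extend the grid of arcs periodically to $\R$. An interval $I$ with $1/s\leq\vert I\vert\leq1$ contains a grid interval of generation less than $m$ and of length at least $\vert I\vert/(2L)$. The middle third of one of its children avoids the closure of a given piece. Hence this closure is $1/(6L^2)$-porous on scales $1/s$ to $1$. Applying \eqref{fup} to each pair of pieces, we get
$$
\Vert\one_{X^-}\B_s\one_{X^+}\Vert\leq Cs^{4\mathsf h(\alpha)+2\alpha-\beta_0},
$$
where $\beta_0>0$ depends only on $L$. We fix $\alpha$ so small that the exponent is at most $-\alpha$. Then
$$
\Vert\B_sf\Vert\leq\Vert(1-\one_{X^-})\B_sf\Vert+C\Vert(1-\one_{X^+})f\Vert+Cs^{-\alpha}\Vert f\Vert .
$$
The lemma follows because $1-\one_{X^\pm}\leq\frac1{\alpha n}\sum_j\one_{S_j^\pm}$.
\end{proof}

\subsection{Operator-valued weights}
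We first construct the approximate joint measurement.

\begin{lemma}\label{lem_measure}
Assume \ref{AC}. For every $\varepsilon>0$, there exist a finite set $Y\subset F$ and $\sigma_0>0$ such that the following holds. Let $0<\sigma\leq\sigma_0$, $N\leq6\log(1/\sigma)$ and $\tau_1,\ldots,\tau_N\in[-\sigma,\sigma]$. Then there are operators $W_{\mathbf y}$ on $L^2(F)$, indexed by $\mathbf y=(y_1,\ldots,y_N)\in Y^N$, such that $\sum_{\mathbf y}W_{\mathbf y}^*W_{\mathbf y}=\mathrm{id}$ and
\begin{equation}\label{marginal}
\Big\Vert\sum_{\mathbf y}q(y_j)\,W_{\mathbf y}^*W_{\mathbf y}-q[\tau_j]\Big\Vert\leq\varepsilon\Vert q\Vert_{C^1}\qquad\forall q\in C^1(F)\quad\forall j\in\{1,\ldots,N\}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $Y$ and real smooth functions $(\vartheta_y)_{y\in Y}$ such that $\sum_y\vartheta_y^2=1$ and $\supp\,\vartheta_y\subset B(y,\varepsilon/2)$. Set
$$
W_{\mathbf y}=\vartheta_{y_N}[\tau_N]\cdots\vartheta_{y_1}[\tau_1],\qquad\mathcal E_i(A)=\sum_{y\in Y}\vartheta_y[\tau_i]\,A\,\vartheta_y[\tau_i].
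$$
Each $\mathcal E_i$ is of the form $A\mapsto V^*(A\otimes\mathrm{id})V$ with $V$ an isometry. So it fixes the identity and does not increase norms. Summing successively over $y_N,\ldots,y_1$ gives $\sum W_{\mathbf y}^*W_{\mathbf y}=\mathrm{id}$ and
$$
\sum_{\mathbf y}q(y_j)\,W_{\mathbf y}^*W_{\mathbf y}=\mathcal E_1\circ\cdots\circ\mathcal E_{j-1}(A),\qquad A=\sum_{y\in Y}q(y)\,\vartheta_y^2[\tau_j].
$$
By the support condition, $\Vert A-q[\tau_j]\Vert\leq\frac\varepsilon2\Vert q\Vert_{C^1}$. Moreover, $\mathcal E_i(A)-A=\sum_y\vartheta_y[\tau_i]\,\big[A,\vartheta_y[\tau_i]\big]$. A telescoping sum therefore yields
$$
\Vert\mathcal E_1\circ\cdots\circ\mathcal E_{j-1}(A)-A\Vert\leq\sum_{i<j}\Vert\mathcal E_i(A)-A\Vert\leq N\Vert q\Vert_\infty\sum_{y,y'\in Y}\ \sup_{\vert\tau\vert\leq2\sigma}\big\Vert\big[\vartheta_{y'}^2[\tau],\vartheta_y\big]\big\Vert .
$$
The functions $\vartheta_y$ do not depend on $\sigma$. By \ref{AC}, the right-hand side is at most $\frac\varepsilon2\Vert q\Vert_\infty$ if $\sigma_0$ is small enough.
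\end{proof}

\begin{proposition}\label{prop_operator}
Assume \ref{AC}. Let $L\geq2$ and $A_0>0$, and let $\alpha$ be given by Lemma \ref{lem_scalar}. Let $s^{1-\alpha}\leq L^n\leq s$. For $0\leq j<n$, let $\vert\tau_j^\pm\vert\leq s^{-1/2}$, and let $b\mapsto\beta_{j,b}$ be a continuous map from $\Sph^1$ to $C^1(F;\R)$ with $\Vert\beta_{j,b}\Vert_{C^1}\leq A_0$. Suppose that
\begin{equation}\label{holes}
\begin{array}{c}
\textrm{for every $y\in F$, every arc of generation $j$ has a child}\\
\textrm{on which the function $b\mapsto\beta_{j,b}(y)$ equals $1$.}
\end{array}
\end{equation}
Then, for every $f\in L^2(\Sph^1;L^2(F))$,
$$
\Vert\B_sf\Vert^2\leq\frac Cn\sum_{j=0}^{n-1}\int_{\Sph^1}\Big(\Vert\beta_{j,b}[\tau_j^+]f(b)\Vert^2+\Vert\beta_{j,b}[\tau_j^-]\B_sf(b)\Vert^2\Big)db+o(1)\Vert f\Vert^2
$$
as $s\to+\infty$. The constant $C$ and the term $o(1)$ depend only on $F$, $L$ and $A_0$.
\end{proposition}

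\begin{proof}
Let $\varepsilon>0$ and $\sigma=s^{-1/2}$. We have $2n\leq2\log_2s\leq6\log(1/\sigma)$. So, for $s$ large, Lemma \ref{lem_measure} applies to the $2n$ times $\tau_j^\pm$, taken in any order. We write the outcomes as $\mathbf y=(y_j^\pm)$.

Fix $\mathbf y$. By \eqref{holes}, there are markings such that $\one_{S_j^\pm}(b)\leq\beta_{j,b}(y_j^\pm)^2$. The operator $W_{\mathbf y}$ acts on $L^2(F)$ and does not depend on $b$, so it commutes with $\B_s$. Lemma \ref{lem_scalar}, applied to $W_{\mathbf y}f$, gives
\begin{multline*}
\Vert W_{\mathbf y}\B_sf\Vert^2\leq\frac Cn\sum_{j=0}^{n-1}\int_{\Sph^1}\Big(\beta_{j,b}(y_j^+)^2\Vert W_{\mathbf y}f(b)\Vert^2+\beta_{j,b}(y_j^-)^2\Vert W_{\mathbf y}\B_sf(b)\Vert^2\Big)db\\
+Cs^{-2\alpha}\Vert W_{\mathbf y}f\Vert^2 .
\end{multline*}
We sum over $\mathbf y$ and use \eqref{marginal} with $q=\beta_{j,b}^2$. This gives the required inequality with the remainder $C(\varepsilon A_0^2+s^{-2\alpha})\Vert f\Vert^2$. Since $C$ does not depend on $\varepsilon$, the proposition follows.
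\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec_proof1}
Until the end of Section \ref{sec_i}, we assume \ref{AC} and \ref{L}. Constants may depend on $M$ and $\omega$, but not on $T$, $\kappa$ or $u_0$.

We set $D=\sqrt{P-1/4}$, with spectrum in $[0,+\infty)\cup i[0,\frac12]$. For $\Lambda\geq1$, we denote by $\Pi_\Lambda$ the spectral projector onto $\{\vert D\vert\leq\Lambda\}$. It restricts only the frequency along the leaves, and has infinite rank if $\dim F\geq1$.

Let $\mathcal D\subset\HH$ be a bounded fundamental domain of $\Gamma$. Given $o\in\HH$, we identify $\HH$ with the Poincar\'e disk centered at $o$, by an isometry depending smoothly on $o$. We denote by $z_b(t)$ the point at distance $t$ from $o$ on the ray toward $b\in\Sph^1$, and by $p(z,b)=\frac{1-\vert z\vert^2}{\vert z-b\vert^2}$ the Poisson kernel.

\subsection{A geometric consequence of the leaf condition}
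\begin{lemma}\label{lem_horo}
There exist a compact set $\mathcal C\subset\omega$ and $\ell>0$ such that $c\times\{y\}$ meets $\mathcal C$ for every horocyclic arc $c\subset\HH$ of length $\ell$ and every $y\in F$.
\end{lemma}

This is proved in Appendix \ref{app_horo}. We fix $r\in(0,1)$ such that the $4r$-neighborhood of $\mathcal C$ lies in $\omega$. We then fix $a\in C^\infty(M;[0,1])$, equal to $1$ on the closed $2r$-neighborhood of $\mathcal C$ and supported in its $3r$-neighborhood. Thus
\begin{equation}\label{suppa}
a(z,y)\neq0\quad\Rightarrow\quad B(z,r)\times\{y\}\subset\omega .
\end{equation}

\begin{lemma}\label{lem_holes}
For every sufficiently large $t_0\geq1$, there is an integer $L\geq2$ such that, setting
$$
t_j=t_0+j\log L,\qquad\beta_{j,b}=a(z_b(t_j),\cdot),
$$
the property \eqref{holes} holds for every $j\geq0$ and every $o\in\HH$.
\end{lemma}

\begin{proof}
A circle of radius $t$ has geodesic curvature $\coth t$, which tends to the curvature $1$ of horocycles. So, if $t_0$ is large, every arc of length $\ell$ on a circle of radius at least $t_0$ is within Hausdorff distance $r$ of a horocyclic arc of length $\ell$. We also require $\frac\pi2e^{t_0}\geq\ell$, and we take $L\geq\pi e^{t_0}/r$.

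Let $I$ be an arc of generation $j$. The curve $\{z_b(t_j)\mid b\in I\}$ has length $2\pi L^{-j}\sinh t_j\in[\frac\pi2e^{t_0},\pi e^{t_0}]$. By Lemma \ref{lem_horo}, for each $y$ there is $b\in I$ such that $(z_b(t_j),y)$ is within distance $r$ of $\mathcal C$. The child of $I$ containing $b$ corresponds to a curve of length at most $r$, on which $a(\cdot,y)=1$.
\end{proof}

\subsection{Boundary values and propagation}
Fix a small $\delta\in(0,r/10]$ and a real radial function $\chi_o\in C_c^\infty(B(o,\delta))$, with profile independent of $o$ and $\int\chi_o^2=1$. For $w\in L^2(M)$, $s\in\R$ and $b\in\Sph^1$, we define the localized Helgason transform
$$
\F_ow(s,b)=\int_\HH\chi_o(z)\,p(z,b)^{\frac12-is}\,w(z,\cdot)\,dz\ \in L^2(F).
$$
It commutes with $e^{itQ}$. By the Plancherel formula (see Appendix \ref{app_harm}), for either sign,
\begin{equation}\label{plancherel}
\int_{\mathcal D}\int_0^\infty\!\!\int_{\Sph^1}\Vert\F_ow(\pm s,b)\Vert^2\,db\,d\mu(s)\,do=\int_{\mathcal D}\Vert\chi_ow\Vert_{L^2(\HH\times F)}^2\,do=\Vert w\Vert^2 .
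\end{equation}

\begin{lemma}\label{lem_intertwine}
If $\delta$ is small enough, there are complex numbers $c_s$, with $\vert c_s\vert\to\sqrt\pi$ as $s\to+\infty$, such that
$$
\big\Vert\B_s\big(\F_ow(s,\cdot)\big)-c_s\,\F_ow(-s,\cdot)\big\Vert=O(s^{-\infty})\Vert\chi_ow\Vert .
$$
\end{lemma}

\begin{proof}
Let $z\in B(o,\delta)$ and $g(\zeta)=\frac{\zeta-z}{1-\bar z\zeta}$. On the circle we have $\vert g'(b)\vert=p(z,b)$ and $\vert g(b)-g(b')\vert^2=p(z,b)p(z,b')\vert b-b'\vert^2$. The change of variable $\theta=\arg(g(b)/g(b'))$ therefore gives
$$
\B_s\big(p(z,\cdot)^{\frac12-is}\big)(b')=p(z,b')^{\frac12+is}\,s^{1/2}\int_0^{2\pi}\psi_{z,b'}(\theta)\Big(2\sin\frac\theta2\Big)^{-1-2is}d\theta .
$$
The transported cutoffs $\psi_{z,b'}$ form a bounded family in $C_c^\infty((0,2\pi))$. If $\delta$ is small, they all equal $1$ on a fixed neighborhood of $\pi$, which is the only critical point of the phase. Replacing $\psi_{z,b'}$ by $\psi_0$ thus changes the integral by $O(s^{-\infty})$. We set
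$$
c_s=s^{1/2}\int_0^{2\pi}\psi_0(\theta)\Big(2\sin\frac\theta2\Big)^{-1-2is}d\theta ,
$$
so that $\vert c_s\vert\to\sqrt\pi$ by stationary phase. It remains to integrate against $\chi_o(z)w(z,\cdot)$.
\end{proof}

Fix a real even $\varphi\in C_c^\infty((-\delta,\delta))$ such that $\hat\varphi(\zeta)=\int\varphi(\tau)e^{i\zeta\tau}d\tau$ satisfies $\int_\R\hat\varphi^2=1$. For $\nu\geq2$ and $t\in\R$, we introduce the even entire function
$$
m_{\nu,t}(\zeta)=\hat\varphi(\zeta-\nu)e^{it\zeta}+\hat\varphi(\zeta+\nu)e^{-it\zeta}
$$
and the interval $J_\nu=[\nu-\log\nu,\nu+\log\nu]$.

\begin{lemma}\label{lem_prop}
There is $t_*\geq1$, depending only on $r$ and $\delta$, such that for every $\varrho<1$,
$$
\big\Vert a(z_b(t),\cdot)\;\F_o\big(m_{\nu,\pm t}(D)\one_{M\setminus\omega}w\big)(\pm s,b)\big\Vert_{L^2(F)}=O(\nu^{-\infty})\Vert w\Vert ,
$$
uniformly in $t\in[t_*,\varrho\log\nu]$, $s\in J_\nu$, $b\in\Sph^1$ and $o\in\HH$.
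\end{lemma}

\begin{proof}
The two signs are exchanged by complex conjugation, so we treat the upper one. By \eqref{selberg}, $m_{\nu,t}(D)$ acts on each leaf through the kernel $k(d(z,z'))$, where
$$
k(x)=-\frac1{\pi\sqrt2}\int_x^\infty\frac{\partial_\tau\big(e^{i\nu(t-\tau)}\varphi(\tau-t)\big)}{\sqrt{\cosh\tau-\cosh x}}\,d\tau .
$$
Hence $\F_o(m_{\nu,t}(D)w)(s,b)=\int_\HH I(z')w(z',\cdot)\,dz'$, with
$$
I(z')=\int_\HH\chi_o(z)\,p(z,b)^{\frac12-is}\,k(d(z,z'))\,dz .
$$
The function $I$ is supported in $B(o,t+2\delta)$, and this ball is covered by $O(e^t)=O(\nu)$ translates of $\mathcal D$. In view of \eqref{suppa}, it is enough to show that
\begin{equation}\label{claimI}
d(z',z_b(t))\geq r\quad\Rightarrow\quad I(z')=O(\nu^{-\infty}).
\end{equation}

We first describe $k$. It vanishes for $x\geq t+\delta$. For $x\leq t-2\delta$, the function $\tau\mapsto(\cosh\tau-\cosh x)^{-1/2}$ has uniformly bounded derivatives on $[t-\delta,t+\delta]$, so integrations by parts give $k(x)=O(\nu^{-\infty})$. For $x\geq t-3\delta$, we set $\tau=x+\xi$ and use $\cosh\tau-\cosh x=2\sinh(x+\frac\xi2)\sinh\frac\xi2$. This shows that $e^{i\nu x}k(x)$ and each of its derivatives are $O(\nu)$. Inserting a cutoff, we obtain
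$$
k(x)=e^{-i\nu x}A(x)+O(\nu^{-\infty}),\qquad\supp\,A\subset[t-3\delta,t+\delta],\qquad A^{(l)}=O(\nu)\quad\forall l\geq0 .
$$

So in \eqref{claimI} we may assume that $z'=z_{b'}(t')$ with $\vert t'-t\vert\leq4\delta\leq r/2$. Let $\theta$ be the angle between $b$ and $b'$. We have $r/2\leq d(z_b(t),z_{b'}(t))\leq\theta\sinh t$, whence $\theta\geq re^{-t}$. The hyperbolic law of cosines reads
$$
2\cosh d(z,z')=\frac{e^{t'}}{p(z,b')}+\frac{e^{-t'}}{p(z,-b')} .
$$
Therefore the function $\Psi(z)=\log p(z,b)+d(z,z')-t'$ satisfies
$$
\Psi=\log p(\cdot,b)-\log p(\cdot,b')+O(e^{-2t})\qquad\textrm{in }C^\infty(\overline{B(o,\delta)}).
$$
The gradient of $\log p(\cdot,b)$ is the unit vector pointing toward $b$. On $B(o,\delta)$, the angle between the directions of $b$ and $b'$ is comparable to $\theta$. Also $e^{-2t}/\theta\leq e^{-t}/r$. Hence, if $t_*$ is large, $\Psi/\theta$ is bounded in $C^\infty$ and its gradient is bounded away from zero.

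Up to $O(\nu^{-\infty})$ and a factor of modulus one, $I(z')$ is the integral of $e^{-i\nu\Psi}$ against the amplitude $\chi_o\,p(\cdot,b)^{\frac12-i(s-\nu)}A(d(\cdot,z'))$. The derivatives of order $l$ of this amplitude are $O(\nu\log^l\nu)$. Since $\nu\theta\geq r\nu^{1-\varrho}$, nonstationary phase gives \eqref{claimI}.
\end{proof}

We now fix, in this order, $t_0\geq t_*$ and $L$ as in Lemma \ref{lem_holes}, and $\alpha$ as in Lemma \ref{lem_scalar}.

\subsection{High frequencies along the leaves}
We write $u(\tau)=e^{-i\tau(P+\kappa Q)}u_0$ and
$$
\Obs_\omega(u_0)=\Big(\frac1T\int_0^T\Vert u(\tau)\Vert_{L^2(\omega)}^2\,d\tau\Big)^{1/2}.
$$

\begin{proposition}\label{prop_high}
There is $C\geq1$ such that, for $T\in(0,\frac12]$ and $\Lambda=\frac CT\log\frac1T$,
$$
\Vert u_0\Vert\leq C\,\Obs_\omega(u_0)+C\Vert\Pi_\Lambda u_0\Vert\qquad\forall u_0\in L^2(M).
$$
\end{proposition}

\begin{proof}
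With $\langle x\rangle=(1+x^2)^{1/2}$, set
$$
E_\nu(w)=\big\Vert\langle\vert D\vert-\nu\rangle^{-1}w\big\Vert^2,\qquad\textrm{so that}\qquad\int_0^\infty E_\nu(w)\,d\nu\leq\pi\Vert w\Vert^2 .
$$
Fix a time $\tau$, and let $v=m_{\nu,0}(D)u(\tau)$. Below, $o(1)$ refers to $\nu\to+\infty$ and is uniform in $\tau$, $T$, $\kappa$ and $u_0$.

\medskip\noindent\emph{Step 1: comparison with the wave flow along the leaves.}
The function $\hat\varphi$ decays rapidly in horizontal strips. Hence, for $\zeta$ in the spectrum of $D$, $\vert t\vert\leq\log\nu$ and every $l\geq0$,
\begin{equation}\label{mbound}
\vert m_{\nu,t}(\zeta)\vert\leq C_l\langle\vert\zeta\vert-\nu\rangle^{-l}.
\end{equation}
Let $\sigma=t/(2\nu)$. Since $t\zeta-\sigma\zeta^2=\sigma\nu^2-\sigma(\zeta-\nu)^2$, we also have
$$
\big\vert m_{\nu,t}(\zeta)e^{-i\sigma\zeta^2}-e^{i\sigma\nu^2}m_{\nu,0}(\zeta)\big\vert\leq C\,\frac{\log\nu}\nu\,\langle\vert\zeta\vert-\nu\rangle^{-1}.
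$$
Here the terms containing $\hat\varphi(\zeta+\nu)$, and all terms when $\zeta$ is imaginary, are $O((\vert\zeta\vert+\nu)^{-\infty})$. It follows that, for some number $c$ of modulus one,
\begin{equation}\label{compare}
\big\Vert e^{-i\kappa\sigma Q}v-c\,m_{\nu,t}(D)u(\tau+\sigma)\big\Vert^2\leq o(1)E_\nu(u_0).
\end{equation}

\medskip\noindent\emph{Step 2: localization in $s$.}
For an $L^2(F)$-valued function $G_o(s,b)$, we set
$$
\Vert G\Vert_\pm^2=\int_{\mathcal D}\int_{J_\nu}\int_{\Sph^1}\Vert G_o(\pm s,b)\Vert^2\,db\,d\mu(s)\,do .
$$
By \eqref{plancherel}, $\Vert\F w\Vert_\pm\leq\Vert w\Vert$ for every $w$. By the Leibniz rule and \eqref{mbound},
\begin{align*}
\int_{\mathcal D}\Vert(P-\tfrac14-\nu^2)(\chi_ov)\Vert^2do&\leq C\big(\Vert(D^2-\nu^2)v\Vert^2+\langle Pv,v\rangle+\Vert v\Vert^2\big)\\
&\leq C\nu^2E_\nu(u_0).
\end{align*}
The Helgason transform turns $P-\frac14-\nu^2$ into $s^2-\nu^2$, whose modulus is at least $\nu\log\nu$ for $\vert s\vert\notin J_\nu$. Therefore
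\begin{equation}\label{localize}
\Vert v\Vert^2\leq\Vert\F v\Vert_-^2+o(1)E_\nu(u_0).
\end{equation}

\medskip\noindent\emph{Step 3: the uncertainty estimate.}
Let $n$ be the least integer such that $L^n\geq(2\nu)^{1-\alpha}$, and let $\sigma_j=t_j/(2\nu)$. For $\nu$ large, $s\in J_\nu$ and $0\leq j<n$, we have
$$
s^{1-\alpha}\leq L^n\leq s,\qquad t_*\leq t_j\leq(1-\tfrac\alpha2)\log\nu,\qquad\sigma_j\leq s^{-1/2}.
$$
We apply Proposition \ref{prop_operator} to $f=\F_ov(s,\cdot)$, with $\tau_j^\pm=\pm\kappa\sigma_j$ and with the weights of Lemma \ref{lem_holes}. Their $C^1$ norms are at most $\Vert a\Vert_{C^1(M)}$. By Lemma \ref{lem_intertwine}, we may replace $\B_sf$ by $c_s\F_ov(-s,\cdot)$. We then integrate over $s\in J_\nu$ and $o\in\mathcal D$. Using \eqref{localize}, and writing $\beta_j$ for multiplication by $\beta_{j,b}$, we get
$$
\Vert v\Vert^2\leq\frac Cn\sum_{j=0}^{n-1}\sum_\pm\big\Vert\beta_j\,\F\big(e^{\mp i\kappa\sigma_jQ}v\big)\big\Vert_\pm^2+o(1)E_\nu(u_0).
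$$
By \eqref{compare}, we may replace $e^{\mp i\kappa\sigma_jQ}v$ by $m_{\nu,\pm t_j}(D)u(\tau\pm\sigma_j)$. We split $u=\one_\omega u+\one_{M\setminus\omega}u$. The second part is negligible by Lemma \ref{lem_prop}. For the first part, we use $0\leq\beta_j\leq1$, \eqref{plancherel} and \eqref{mbound}. Since $\Vert v\Vert$ does not depend on $\tau$, this gives
\begin{equation}\label{onefreq}
\Vert m_{\nu,0}(D)u_0\Vert^2\leq\frac Cn\sum_{j=0}^{n-1}\sum_\pm E_\nu\big(\one_\omega u(\tau\pm\sigma_j)\big)+o(1)E_\nu(u_0)+C\nu^{-2}\Vert u_0\Vert^2 .
\end{equation}

\medskip\noindent\emph{Step 4: integration over the frequencies.}
Let $\nu_0=\frac{C_1}T\log\frac1T$ with $C_1$ large. For $\nu\geq\nu_0$ we have $\sigma_j\leq\frac{\log\nu}{2\nu}\leq T/3$. We average \eqref{onefreq} over $\tau\in[T/3,2T/3]$. The first term on the right is then at most $\frac CT\int_0^TE_\nu(\one_\omega u(\tau))\,d\tau$. Integrating over $\nu\geq\nu_0$, we obtain, if $C_1$ is large enough,
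$$
\int_{\nu_0}^\infty\Vert m_{\nu,0}(D)u_0\Vert^2\,d\nu\leq C\,\Obs_\omega(u_0)^2+\frac14\Vert u_0\Vert^2 .
$$
For $C_1$ large, we also have $\int_{\nu_0}^\infty\vert m_{\nu,0}(\zeta)\vert^2d\nu\geq\frac12$ for every real $\zeta\geq2\nu_0$. So the left-hand side is at least $\frac12\Vert u_0\Vert^2-\frac12\Vert\Pi_{2\nu_0}u_0\Vert^2$, and the proposition follows.
\end{proof}

\subsection{Proof of \ref{itemi}}\label{sec_i}
The remainder in Proposition \ref{prop_high} is not compact in general. We remove it by means of a spectral inequality along the leaves.

\begin{lemma}\label{lem_spectral}
There is $C>0$ such that $\Vert f\Vert\leq e^{C\Lambda}\Vert f\Vert_{L^2(\omega)}$ for every $\Lambda\geq1$ and every $f$ in the range of $\Pi_\Lambda$.
\end{lemma}

\begin{proof}
Fix $o$, and $R\geq t_0+2$ such that $B_R=B(o,R)$ contains $\mathcal D$. By Lemma \ref{lem_holes} with $j=0$ and by \eqref{suppa}, for every $y\in F$ the slice $\{z\mid(z,y)\in\omega\}$ contains a ball of radius $r$ centered at distance $t_0$ from $o$. Hence there is a finite family of balls $B'\subset B_R$ such that every slice contains one of them. The inequality \eqref{interp} holds for all these balls with the same constants $C$ and $\theta$, because it remains true when $\theta$ is decreased.

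By density, we may assume that $f$ is a finite sum of joint eigenfunctions. Set $G(x)=\frac{\sinh(x\sqrt P)}{\sqrt P}f$. For each $y$, the function $G(\cdot,\cdot,y)$ is harmonic on $\R\times\HH$, with Cauchy data $(0,f(\cdot,y))$ at $x=0$. Moreover, $\vert x\vert\,\Vert f\Vert\leq\Vert G(x)\Vert\leq e^{C\Lambda}\Vert f\Vert$ for $\vert x\vert\leq2$. We apply \eqref{interp} for each $y$, square, and integrate over $F$ using the H\"older inequality. Since $B_{2R}$ is covered by finitely many translates of $\mathcal D$, we get
$$
\Vert f\Vert^2\leq C\big(e^{2C\Lambda}\Vert f\Vert^2\big)^{1-\theta}\Vert f\Vert_{L^2(\omega)}^{2\theta},
$$
which is the desired estimate.
\end{proof}

By Lemma \ref{lem_holes}, the open set $\omega'=\{a>0\}$ also satisfies \ref{L}. Let $\Lambda=\frac CT\log\frac1T$ be given by Proposition \ref{prop_high} for $\omega'$.

Take an even nonnegative $g\in C_c^\infty((-r,r))$ with $\int g=1$. For an integer $k\geq1$, set
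$$
f_k(\zeta)=\big(1-\hat g(\zeta/k)\big)^k .
$$
On $\R\cup i[0,\frac12]$ we have $\vert1-\hat g(\zeta)\vert\leq\min(2,\vert\zeta\vert^2)$. There is also $C_0\geq1$ such that $1-\hat g\geq\frac12$ on $[C_0,+\infty)$. Setting $u_0^\sharp=(\mathrm{id}-\Pi_{C_0k})u_0$, we infer that
$$
\Vert f_k(D)\Vert\leq2^k,\qquad\Vert\Pi_\Lambda f_k(D)\Vert\leq(\Lambda/k)^{2k},\qquad\Vert u_0^\sharp\Vert\leq2^k\Vert f_k(D)u_0\Vert .
$$
By \eqref{selberg}, the kernel of $\hat g(D/k)$ is supported at distance less than $r/k$ from the diagonal. So \eqref{suppa} gives $\one_{\omega'}f_k(D)=\one_{\omega'}f_k(D)\one_\omega$. Since $f_k(D)$ commutes with the flow,
$$
\Obs_{\omega'}(f_k(D)u_0)\leq2^k\,\Obs_\omega(u_0).
$$
Proposition \ref{prop_high}, applied to $\omega'$ and $f_k(D)u_0$, now yields
$$
\Vert u_0^\sharp\Vert\leq C4^k\,\Obs_\omega(u_0)+C2^k(\Lambda/k)^{2k}\Vert u_0\Vert .
$$
On the other hand, applying Lemma \ref{lem_spectral} to $\Pi_{C_0k}u(\tau)$ and averaging over $\tau\in[0,T]$, we have
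$$
\Vert u_0-u_0^\sharp\Vert\leq e^{Ck}\big(\Obs_\omega(u_0)+\Vert u_0^\sharp\Vert\big).
$$
Combining these two bounds, we find $C_2\geq1$, independent of $k$, such that
$$
\Vert u_0\Vert\leq e^{C_2k}\,\Obs_\omega(u_0)+e^{C_2k}(\Lambda/k)^{2k}\Vert u_0\Vert .
$$
For $k=\lceil e^{C_2}\Lambda\rceil$, the last coefficient is at most $e^{-C_2k}\leq\frac12$. Hence $\Vert u_0\Vert\leq2e^{C_2k}\,\Obs_\omega(u_0)$ with $k=O(\frac1T\log\frac1T)$. This proves \ref{itemi}.

\subsection{Proof of \ref{itemii}}
Assume that $\{\eta\neq0\}$ satisfies \ref{L}. The set of $y\in F$ whose leaf meets $\{\vert\eta\vert>\varepsilon\}$ is open, and it increases to $F$ as $\varepsilon$ decreases to $0$. By compactness, $\{\vert\eta\vert>\varepsilon\}$ satisfies \ref{L} for some $\varepsilon>0$, and \ref{itemi} gives the inequality.

Conversely, assume that $\eta$ vanishes on the leaf of $y_0$. Then it vanishes on $\HH\times Z$, where $Z$ is the closure of $\rho(\Gamma)y_0$. The indicator function of $\{(z,y)\mid d(y,Z)<\varepsilon\}$ is $\Gamma$-invariant. Let $u_\varepsilon$ be its normalization in $L^2(M)$. We have $Pu_\varepsilon=0$, so $e^{-it(P+\kappa Q)}u_\varepsilon\to u_\varepsilon$ as $\kappa\to0$. A uniform inequality would therefore give $1\leq CT\Vert\eta u_\varepsilon\Vert^2$. This is impossible for small $\varepsilon$, because $\eta$ is uniformly continuous.

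\section{Proof of Theorem \ref{thm2}}\label{sec_proof2}
\subsection{Proof of \ref{itemiii}}
Condition \ref{AC} holds by Proposition \ref{prop_AC}. A nonempty open set $\omega$ contains $\{z\}\times U$ for some $z\in\HH$ and some nonempty open set $U\subset F$. Given $y\in F$, Condition \ref{D} provides $\gamma\in\Gamma$ such that $\rho(\gamma)y\in U$, and then $(\gamma^{-1}z,y)\in\omega$. So \ref{L} holds, and we apply \ref{itemi} with $\kappa=1$.

\subsection{Proof of \ref{itemiv}}
Only the necessity of \ref{D} is left. Suppose that the closure $K$ of $\rho(\Gamma)$ is not transitive on the sphere $F$. Then no orbit of $K$ is open.

Some orbit $Z$ has codimension at least $2$. Otherwise the orbits would foliate $F$ by hypersurfaces. Since $F$ is simply connected, this foliation would have a global unit normal field. Such a field is locally the gradient of the signed distance to an orbit. It would thus be a global gradient without zeros, which is impossible on a closed manifold.

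By a dimension count, there is a great circle disjoint from $Z$. Let $U=\{y\mid d(y,Z)<\varepsilon\}$, with $\varepsilon$ so small that $\overline U$ avoids this circle. The set $U$ is $K$-invariant. Choose coordinates in which the circle lies in the plane of $(y_1,y_2)$. The normalized spherical harmonics proportional to $(y_1+iy_2)^k$ have a mass in $U$ that tends to $0$. Hence the least eigenvalue $\varepsilon_k$ of the Hermitian form $Y\mapsto\Vert Y\Vert_{L^2(U)}^2$, on the space of spherical harmonics of degree $k$, tends to $0$. The corresponding eigenspace $V_k$ is $K$-invariant.

The functions $u$ on $M$ such that $u(z,\cdot)\in V_k$ for all $z$ are the sections of a flat unitary bundle over $\Sigma$, of finite positive rank. On this bundle $P$ is elliptic and self-adjoint, and $Q$ is a scalar. A normalized eigensection of $P$ is therefore an eigenfunction of $\triangle$. Its mass in the open set $\Gamma\backslash(\HH\times U)$ equals $\varepsilon_k$. So \eqref{obs} fails for this set, whatever the time $T$.

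\subsection{Proof of \ref{itemv}}
We use the structure of the lattices of $\mathrm{Isom}(\HH^2\times\R)$ (see \cite[Section 4]{Scott}). The fundamental group of $M$ has a subgroup of finite index that lies in $\mathrm{PSL}_2(\R)\times\R$, meets $\R$ in $\ell\Z$ for some $\ell>0$, and projects onto a torsion-free cocompact lattice $\Gamma$ of $\mathrm{PSL}_2(\R)$. The corresponding finite cover of $M$ is a twisted product with fiber $\R/\ell\Z$, on which $\rho$ acts by rotations.

If $\rho(\Gamma)$ were finite, the kernel of $\rho$ would define a finite cover that is a Riemannian product. So $\rho(\Gamma)$ is infinite, \ref{D} holds, and the cover is universally observable by \ref{itemiii}. The same follows for $M$, by lifting solutions and open sets to the cover.

\appendix
\section{Appendix}
\subsection{Fractal uncertainty principle}\label{app_fup}
A closed set $X\subset\R$ is \emph{$\epsilon$-porous on scales $h$ to $1$} if every interval $I$ with $h\leq\vert I\vert\leq1$ contains an interval of length $\epsilon\vert I\vert$ disjoint from $X$. Let $U\subset\R^2$ be open, let $\Phi\in C^\infty(U;\R)$ satisfy $\partial_x\partial_{x'}\Phi\neq0$ on $U$, and let $A\in C_c^\infty(U)$. The operators
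$$
\mathcal T_hf(x)=h^{-1/2}\int_\R e^{i\Phi(x,x')/h}A(x,x')f(x')\,dx',\qquad0<h<1,
$$
are uniformly bounded on $L^2(\R)$. For every $\epsilon>0$, there are $\beta_0=\beta_0(\epsilon)>0$ and $C=C(\epsilon,\Phi,A)$ such that
\begin{equation}\label{fup}
\Vert\one_X\mathcal T_h\one_{X'}\Vert\leq Ch^{\beta_0}
\end{equation}
whenever $X$ and $X'$ are $\epsilon$-porous on scales $h$ to $1$. This is \cite[Proposition 4.3]{BD} combined with \cite[Lemma 5.4]{DJ}. It is stated in this form in \cite[Section 2.5]{Dyatlov}.

\subsection{Some facts on the hyperbolic plane}\label{app_harm}
\paragraph{Plancherel formula (see \cite{Helgason}).} Let $d\mu(s)=\frac1{4\pi^2}s\tanh(\pi s)\,ds$. For a compactly supported $f\in L^2(\HH)$, the transform $\tilde f(s,b)=\int f(z)p(z,b)^{\frac12-is}dz$ satisfies
$$
\int_0^\infty\!\!\int_{\Sph^1}\vert\tilde f(\pm s,b)\vert^2\,db\,d\mu(s)=\Vert f\Vert^2
$$
for either sign. It turns $-\triangle_\HH$ into multiplication by $s^2+\frac14$.

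\paragraph{Selberg transform (see \cite[Chapter 1]{Iwaniec}).} Let $g\in C_c^\infty(\R)$ be even, and let $\hat g(\zeta)=\int g(\tau)e^{i\zeta\tau}d\tau$. Then
\begin{equation}\label{selberg}
\begin{gathered}
\big(\hat g(D)w\big)(z,y)=\int_\HH k(d(z,z'))\,w(z',y)\,dz',\\
k(x)=-\frac1{\pi\sqrt2}\int_x^\infty\frac{g'(\tau)\,d\tau}{\sqrt{\cosh\tau-\cosh x}} .
\end{gathered}
\end{equation}
The classical statement concerns eigenfunctions of $\triangle_\HH$. It gives \eqref{selberg} for the joint eigenfunctions of $P$ and $Q$, leaf by leaf, and then for every $w\in L^2(M)$ by density.

\paragraph{Interpolation inequality (see \cite{LR} and \cite{ARRV}).} Let $B_R\subset B_{2R}$ be concentric balls of $\HH$ and let $B'\subset B_R$ be a ball. There are $C>0$ and $\theta\in(0,1)$ such that every harmonic function $G$ on $\R\times\HH$ with $G(0,\cdot)=0$ satisfies
\begin{equation}\label{interp}
\Vert G\Vert_{L^2((-1,1)\times B_R)}\leq C\,\Vert G\Vert_{L^2((-2,2)\times B_{2R})}^{1-\theta}\,\Vert\partial_xG(0,\cdot)\Vert_{L^2(B')}^\theta .
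\end{equation}

\subsection{Proof of Proposition \ref{prop_AC}}\label{app_AC}
Write $F$ as a quotient of a compact connected Lie group $K$ with a bi-invariant metric. Up to a constant, the pullback $L^2(F)\to L^2(K)$ is an isometric embedding. It intertwines the Laplacians and the multiplication operators. So we may assume that $F=K$. Then $Q=-\sum_lX_l^2$, where $(X_l)$ is an orthonormal basis of left-invariant vector fields, and $Q$ commutes with every $X_l$.

Let $\pi$ be an irreducible unitary representation of $K$ on a space $V$, with Casimir eigenvalue $\lambda_\pi\geq0$. Multiplication by the matrix-valued function $\pi$ is a unitary operator on $L^2(K;V)$, and $\pi^{-1}X_l\pi=X_l+d\pi(X_l)$. Hence
$$
\pi^{-1}Q\pi=Q+S,\qquad S=\lambda_\pi-2\sum_ld\pi(X_l)X_l .
$$
The operator $S$ is symmetric and commutes with $Q$. So it preserves the finite-dimensional eigenspaces of $Q$, and $e^{itQ}\pi e^{-itQ}=\pi e^{itS}$.

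For $q'\in C^\infty(K)$, the commutator $[S,q']=-2\sum_ld\pi(X_l)(X_lq')$ has norm at most $C\lambda_\pi^{1/2}\Vert q'\Vert_{C^1}$. Since $q'$ commutes with $\pi$, the Duhamel formula gives
$$
\big\Vert[e^{itQ}\pi e^{-itQ},q']\big\Vert=\big\Vert[e^{itS},q']\big\Vert\leq C\vert t\vert\,\lambda_\pi^{1/2}\Vert q'\Vert_{C^1}.
$$
The same bound holds for each matrix coefficient of $\pi$. The Peter--Weyl coefficients of a smooth function $q$ decay faster than any power of $\lambda_\pi$, so the proposition follows by summation.

\subsection{Proof of Lemma \ref{lem_horo}}\label{app_horo}
We use the classical thickening argument of Margulis, in the upper half-plane model. Let $G=\mathrm{PSL}_2(\R)$, let $N=\{n_x\mid x\in\R\}$ be the upper unipotent subgroup, let $B$ be the lower triangular subgroup, and let $\mathsf a_t=\mathrm{diag}(e^{-t/2},e^{t/2})$. Let $K$ be the closure of $\rho(\Gamma)$ in the compact Lie group $\mathrm{Isom}(F)$.

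The group $G\times K$ acts on the right on the compact space $X=\Gamma\backslash(G\times K)$. A $G$-invariant function on $X$ is a function on $K$ that is invariant under a dense subgroup. So $G$ acts ergodically, and the flow $(\mathsf a_t)$ is mixing by the Howe--Moore theorem \cite{HM}.

We show that every $N$-orbit is dense in $X$. Let $\xi\in X$ and let $O\subset X$ be open and nonempty. For $t\geq0$, the map $w\mapsto\mathsf a_{-t}w\mathsf a_t$ does not expand $B\times K$. So there are a nonempty open set $O'\subset X$ and a neighborhood $W$ of the identity in $B\times K$ such that
$$
O'\,\mathsf a_{-t}W^{-1}\mathsf a_t\subset O\qquad\forall t\geq0 .
$$
Choose a sequence of times $t\to+\infty$ along which $\xi\mathsf a_{-t}$ converges. Since $NW$ is a neighborhood of the identity in $G\times K$, the sets $\xi\mathsf a_{-t}NW$ eventually contain a fixed nonempty open set. By mixing, there are $t\geq0$, $n\in N$ and $w\in W$ such that $\xi\mathsf a_{-t}nw\mathsf a_t\in O'$. Then $\xi\,\mathsf a_{-t}n\mathsf a_t\in O\cap\xi N$, as required.

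For $y\in F$, the map $\Gamma(g,k)\mapsto\Gamma(g\cdot i,ky)$ from $X$ to $M$ is continuous, and its image contains the leaf of $y$. By \ref{L}, the preimage of $\omega$ is a nonempty open set. Hence, for every $g\in G$, there is $x\in\R$ such that $(gn_x\cdot i,y)\in\omega$.

Finally, let $(\omega_m)$ be an increasing sequence of open sets with union $\omega$ and with $\overline{\omega_m}\subset\omega$. The sets
$$
\big\{\Gamma(g,y)\ \mid\ (gn_x\cdot i,y)\in\omega_m\textrm{ for some }x\in[-m,m]\big\}
$$
form an increasing open cover of the compact space $\Gamma\backslash(G\times F)$. One of them is therefore the whole space. Every horocyclic arc of length $2m$ is of the form $\{gn_x\cdot i\mid\vert x\vert\leq m\}$, so the lemma holds with $\ell=2m$ and $\mathcal C=\overline{\omega_m}$.

\begin{thebibliography}{99}
\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, S. Vessella, \emph{The stability for the Cauchy problem for elliptic equations}, Inverse Problems 25 (2009), 123004.
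\bibitem{Anantharaman} N. Anantharaman, \emph{Entropy and the localization of eigenfunctions}, Ann. of Math. 168 (2008), 435--475.
\bibitem{AM} N. Anantharaman, F. Maci\`a, \emph{Semiclassical measures for the Schr\"odinger equation on the torus}, J. Eur. Math. Soc. 16 (2014), 1253--1288.
\bibitem{ADM} J. Athreya, S. Dyatlov, N. Miller, \emph{Semiclassical measures for complex hyperbolic quotients}, arXiv:2402.06477.
\bibitem{BD} J. Bourgain, S. Dyatlov, \emph{Spectral gaps without the pressure condition}, Ann. of Math. 187 (2018), 825--867.
\bibitem{BZ} N. Burq, M. Zworski, \emph{Geometric control in the presence of a black box}, J. Amer. Math. Soc. 17 (2004), 443--471.
\bibitem{Dyatlov} S. Dyatlov, \emph{An introduction to fractal uncertainty principle}, J. Math. Phys. 60 (2019), 081505.
\bibitem{DJ} S. Dyatlov, L. Jin, \emph{Semiclassical measures on hyperbolic surfaces have full support}, Acta Math. 220 (2018), 297--339.
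\bibitem{DJN} S. Dyatlov, L. Jin, S. Nonnenmacher, \emph{Control of eigenfunctions on surfaces of variable curvature}, J. Amer. Math. Soc. 35 (2022), 361--465.
\bibitem{DZ} S. Dyatlov, J. Zahl, \emph{Spectral gaps, additive energy, and a fractal uncertainty principle}, Geom. Funct. Anal. 26 (2016), 1011--1094.
\bibitem{FGW} X. Fu, Y. Gong, Y. Wang, \emph{Observability and semiclassical control for Schr\"odinger equations on non-compact hyperbolic surfaces}, arXiv:2602.14316.
\bibitem{Helgason} S. Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.
\bibitem{HM} R. Howe, C. Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979), 72--96.
\bibitem{HPT} E. Humbert, Y. Privat, E. Tr\'elat, \emph{Quantum limits on product manifolds}, arXiv:2202.04379.
\bibitem{Iwaniec} H. Iwaniec, \emph{Spectral methods of automorphic forms}, second edition, Amer. Math. Soc., 2002.
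\bibitem{Jaffard} S. Jaffard, \emph{Contr\^ole interne exact des vibrations d'une plaque rectangulaire}, Portugal. Math. 47 (1990), 423--429.
\bibitem{Jin} L. Jin, \emph{Control for Schr\"odinger equation on hyperbolic surfaces}, Math. Res. Lett. 25 (2018), 1865--1877.
\bibitem{KM} E. Kim, N. Miller, \emph{Semiclassical measures on hyperbolic manifolds}, arXiv:2503.01528.
\bibitem{Komornik} V. Komornik, \emph{On the exact internal controllability of a Petrowsky system}, J. Math. Pures Appl. 71 (1992), 331--342.
\bibitem{Lebeau} G. Lebeau, \emph{Contr\^ole de l'\'equation de Schr\"odinger}, J. Math. Pures Appl. 71 (1992), 267--291.
\bibitem{LR} G. Lebeau, L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations 20 (1995), 335--356.
\bibitem{Scott} P. Scott, \emph{The geometries of $3$-manifolds}, Bull. London Math. Soc. 15 (1983), 401--487.
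\end{thebibliography}

\end{document}
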